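\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BFP}{\mathbf{P}}

\title{A short proof that random graphs have\\ compatible Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An incompatibility system over a graph forbids certain pairs of incident edges. It is $\Delta$-bounded if every edge has at most $\Delta$ forbidden partners at each of its ends. Krivelevich, Lee and Sudakov proved that for some constant $\mu>0$ and all $p\gg\frac{\log n}{n}$, the random graph $G(n,p)$ asymptotically almost surely has a Hamilton cycle compatible with any given $\mu np$-bounded system. We give a short, self-contained proof, in which the local lemma and the estimates on edge distribution give way to a brief induction and a single first moment calculation. The proof works in the optimal range $p\ge(1+\varepsilon)\frac{\log n}{n}$. It also allows forbidden pairs of disjoint edges, and so yields rainbow Hamilton cycles in globally bounded colorings. We also shorten the proof of the same authors' second theorem, that any $\mu<1-\frac1{\sqrt2}$ suffices when $p\gg\frac{\log^8 n}{n}$.
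\end{abstract}

\section{Introduction}

A cycle that visits all vertices of a graph is a \emph{Hamilton cycle}, and graphs that have one are called \emph{Hamiltonian}. This property is particularly well understood in the random graph $G(n,p)$, whose $\binom n2$ possible edges are present independently with probability $p$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability is $1-o(1)$ as $n\to\infty$. P\'osa \cite{Posa} showed that $G(n,p)$ is a.a.s.\ Hamiltonian once $np$ exceeds a large multiple of $\log n$. Koml\'os and Szemer\'edi \cite{KoSz} and Bollob\'as \cite{Bollobas} obtained the sharp condition $np-\log n-\log\log n\to\infty$.

\medskip

One can go on to ask how robust this conclusion is. Krivelevich, Lee and Sudakov \cite{KLS} studied an adversary who inspects the graph and then forbids some pairs of its edges.

\begin{defn}
Let $G$ be a graph.
\begin{itemize}
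\item[(i)] An \emph{incompatibility system} over $G$ is a set of unordered pairs of distinct incident edges. These pairs are called \emph{incompatible}, and all other pairs \emph{compatible}. The system is \emph{$\Delta$-bounded} if each edge $vu$ is incompatible with at most $\Delta$ edges at $v$. A subgraph is \emph{compatible} if it contains no incompatible pair.
\item[(ii)] A \emph{conflict graph} over $G$ is a graph $\Gamma$ with vertex set $E(G)$. Two edges of $G$ \emph{conflict} if they are adjacent in $\Gamma$. A subgraph of $G$ is \emph{conflict-free} if no two of its edges conflict.
\end{itemize}
\end{defn}

Incompatibility systems extend the transition systems of Kotzig \cite{Kotzig}. They also cover the problem of properly colored Hamilton cycles, studied for complete graphs by Bollob\'as and Erd\H{o}s \cite{BoEr} and by Alon and Gutin \cite{AlGu}, among others. Conflict-free Hamilton cycles in complete graphs were found by Albert, Frieze and Reed \cite{AFR}. For random graphs, the main result of \cite{KLS} is the following.

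\begin{thm}[\cite{KLS}]\label{thm:kls}
There is a constant $\mu>0$ such that if $p\gg\frac{\log n}{n}$, then a.a.s.\ every $\mu np$-bounded incompatibility system over $G(n,p)$ admits a compatible Hamilton cycle.
\end{thm}

The original proof finds a compatible expander with $O(n)$ edges and then adds edges to it by P\'osa's method. Nearly all of the work is in the first step. There each vertex picks a constant number of random edges, and the asymmetric local lemma is applied to three families of bad events, whose probabilities are bounded through several estimates on the edge distribution of $G(n,p)$. Recently Aigner-Horev, Hefetz and Person \cite{AHP} proved a far-reaching extension, for general conflict graphs over Dirac subgraphs of pseudorandom graphs. Their proof uses the lopsided local lemma and relies on the Hamiltonicity results of Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov \cite{DKLMPS}.

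\medskip

We give a short proof of Theorem~\ref{thm:kls} that quotes nothing but Chernoff's inequality. It establishes the following stronger statement.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is $\mu>0$ such that if $p\ge(1+\varepsilon)\frac{\log n}{n}$, then $G=G(n,p)$ a.a.s.\ has the following property. Every conflict graph over $G$ with maximum degree at most $\mu np$ admits a conflict-free Hamilton cycle.
\end{thm}

A $\Delta$-bounded incompatibility system is a conflict graph of maximum degree at most $2\Delta$, so the case $\varepsilon=1$ contains Theorem~\ref{thm:kls}. Letting edges of equal color conflict, we also obtain the rainbow theorem of \cite{KLS}: if no color is used on more than $\mu np$ edges, then some Hamilton cycle has no repeated color.

We keep the two-step plan of \cite{KLS} and replace the analysis of the first step. Let each vertex pick four edges, uniformly among all ways of doing so without repetitions or conflicts. The counting method of Rosenfeld \cite{Rosenfeld}, in the form given by Wanless and Wood \cite{WaWo}, shows that $k$ prescribed picks occur with probability $O(1/np)^k$. Bounds of this type also follow from the local lemma \cite{HSS}, and they are central in \cite{AHP}. Our main point is to \emph{average this bound over the random graph}. The $k$ prescribed edges are present with probability $p^k$, so the overall probability is $O(1/n)^k$, however the conflicts depend on the graph. Both $p$ and the adversary have now disappeared, and expansion follows from the usual calculation for a random $4$-out graph. The only property of $G(n,p)$ that has to be checked for this step is its minimum degree.

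\medskip

The second result of \cite{KLS} gives a much larger constant for somewhat larger $p$.

\begin{thm}[\cite{KLS}]\label{thm:dense}
Let $0<\mu<1-\frac1{\sqrt2}$ be fixed. If $p\gg\frac{\log^8n}{n}$, then a.a.s.\ every $\mu np$-bounded incompatibility system over $G(n,p)$ admits a compatible Hamilton cycle.
\end{thm}

We simplify the proof of this theorem as well. Like the original, our proof deduces it from the resilience theorem for random digraphs in \cite{FNNPS}, which we do not reprove. The saving is in the deduction, where a nibble argument is replaced by one application of Hoeffding's inequality.

\medskip

Section~\ref{sec:first} contains the whole proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:kls}. Section~\ref{sec:second} is independent of it and proves Theorem~\ref{thm:dense}.

\medskip

\noindent\textbf{Notation.} We write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. Logarithms are natural, and $n$ is always sufficiently large. \emph{Chernoff's inequality} \cite[Theorems 2.1 and 2.10]{JLR} states that a binomial or hypergeometric variable $\xi$ with mean $\lambda$ satisfies, for $t>0$,
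\[
\BFP(\xi\le\lambda-t)\le e^{-t^2/(2\lambda)}\qquad\text{and}\qquad \BFP(\xi\ge\lambda+t)\le e^{-t^2/(2\lambda+t)}.
\]

\section{Proof of Theorems~\ref{thm:kls} and \ref{thm:main}}\label{sec:first}

All graphs in this section, apart from paths, cycles and conflict graphs, have vertex set $V=[n]$.

\begin{defn}
A graph $H$ is a \emph{$(k,2)$-expander} if $|N(X)|\ge2|X|$ whenever $|X|\le k$. A non-edge $e$ of a non-Hamiltonian graph $H$ is a \emph{booster} if adding $e$ lowers the number of components, increases the maximum length of a path, or creates a Hamilton cycle.
\end{defn}

\subsection{Proof of Theorem~\ref{thm:main}}

The theorem follows from two lemmas, which are proved in the next subsection. The first supplies a conflict-free expander.

\begin{lem}\label{lem:expander}
Fix $0<c\le1$, put $\alpha=c^4/20000$, and suppose that $np\to\infty$. Then $G=G(n,p)$ a.a.s.\ has the following property. If $G$ has minimum degree at least $cnp$, then every conflict graph over $G$ with maximum degree at most $cnp/64$ admits a conflict-free $(\alpha n,2)$-expander $R\subseteq G$ with $4n$ edges.
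\end{lem}

The second is standard (compare \cite{LeSu,Krivelevich,KLS}) and does not involve conflicts.

\begin{lem}\label{lem:boosters}
Fix $\alpha>0$ and suppose that $np\to\infty$. Then a.a.s.\ in $G=G(n,p)$, every non-Hamiltonian $(\alpha n,2)$-expander $H\subseteq G$ with at most $6n$ edges has at least $\alpha^2n^2p/4$ boosters in $E(G)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $0<c<1$ so small that $(1+\varepsilon)(1-c+c\log c)>1$. By Markov's inequality applied to $c^{\deg(v)}$,
\[
\BFP\big(\deg(v)\le cnp\big)\le c^{-cnp}\big(1-(1-c)p\big)^{n-1}\le e^{1-(1-c+c\log c)np}=o(1/n).
\]
So a.a.s.\ $G$ has minimum degree at least $cnp$ and satisfies both lemmas with $\alpha=c^4/20000$. Fix such a graph $G$. Put $\mu=\alpha^2/30$, which is less than $c/64$, and let $\Gamma$ be a conflict graph of maximum degree at most $\mu np$.

Start from the expander $R$ of Lemma~\ref{lem:expander} and add edges one at a time. Suppose that the current graph $H$ is conflict-free, is not Hamiltonian, and has at most $6n$ edges. At most $6n\cdot\mu np=\alpha^2n^2p/5$ edges of $G$ conflict with an edge of $H$. Since $H\supseteq R$ is an $(\alpha n,2)$-expander, Lemma~\ref{lem:boosters} provides a booster in $E(G)$ that is not among them, and we add it.

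The number of components can fall at most $n-1$ times, and the maximum length of a path can grow at most $n-1$ times. Hence the process stops after fewer than $2n$ steps, before reaching $6n$ edges. The final graph is conflict-free and Hamiltonian.
\end{proof}

\subsection{Proof of lemmas}

Let $G$ be a graph with a conflict graph $\Gamma$. Give every vertex four \emph{slots}, and let $\Omega$ be the set of all $4n$ slots. A \emph{selection} on $S\subseteq\Omega$ assigns to each slot in $S$ an edge of $G$ incident to the vertex of that slot, so that the assigned edges are distinct and no two of them conflict. The next lemma is an instance of the induction in \cite{Rosenfeld,WaWo}, and we include its proof.

\begin{lem}\label{lem:count}
Suppose that $G$ has minimum degree at least an integer $d$, and that $\Gamma$ has maximum degree $\Delta$, where $32(\Delta+1)\le d$. Then selections on $\Omega$ exist, and a uniformly random one assigns prescribed edges to $k$ given slots with probability at most $(2/d)^k$.
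\end{lem}

\begin{proof}
Let $Z(S)$ be the number of selections on $S$, so that $Z(\emptyset)=1$. We show by induction on $|S|$ that
\begin{equation}\label{eq:ratio}
Z(S\cup\{s\})\ge\frac d2\,Z(S)\qquad\text{for all } s\notin S.
\end{equation}
Fix $d$ edges at the vertex of $s$. There are $dZ(S)$ ways to extend a selection on $S$ by giving $s$ one of these edges, say $e$. Such an extension fails to be a selection only if some slot $s'\in S$ holds an edge $e'$ that equals $e$ or conflicts with $e$. As $s'$ must belong to an end of $e'$, there are at most $d\cdot(\Delta+1)\cdot8$ possible triples $(e,e',s')$. By induction, each triple accounts for at most $Z(S\setminus\{s'\})\le 2Z(S)/d$ extensions. Therefore
\[
Z(S\cup\{s\})\ge dZ(S)-16(\Delta+1)Z(S)\ge\frac d2\,Z(S).
\]
This proves \eqref{eq:ratio}, and in particular $Z(\Omega)>0$. At most $Z(\Omega\setminus T)$ selections on $\Omega$ take prescribed values on a set $T$ of slots, and $Z(\Omega\setminus T)\le(2/d)^{|T|}Z(\Omega)$ by \eqref{eq:ratio}.
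\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Call a graph \emph{bad} if it lacks the stated property, and for each bad graph fix a conflict graph that witnesses this. Lemma~\ref{lem:count} applies to every bad graph with $d=\lceil cnp\rceil$. Sample $G=G(n,p)$ and then, if $G$ is bad, sample a uniformly random selection on $\Omega$.

Prescribe pairs of vertices for $k$ given slots. If the pairs are not distinct, they are never selected. Otherwise they are all edges of $G$ with probability $p^k$, and given any such bad $G$, they are assigned to their slots with probability at most $(2/d)^k$. Thus
\begin{equation}\label{eq:average}
\BFP(G\text{ is bad and the $k$ slots receive the prescribed pairs})\le\Big(\frac{2p}{d}\Big)^k\le\Big(\frac{2}{cn}\Big)^k.
\end{equation}

If $G$ is bad, then the $4n$ selected edges form a conflict-free graph, which therefore is not an $(\alpha n,2)$-expander. So there are disjoint sets $X$ and $Y$, with $1\le|X|=t\le\alpha n$ and $|Y|=2t$, such that all $4t$ slots of $X$ receive edges inside $X\cup Y$. Given $X$ and $Y$, there are at most $3t$ possibilities for each of these slots. By \eqref{eq:average} and the bound $\binom nj\le(en/j)^j$,
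\[
\BFP(G\text{ is bad})\le\sum_{1\le t\le\alpha n}\binom nt\binom n{2t}\Big(\frac{6t}{cn}\Big)^{4t}
\le\sum_{1\le t\le\alpha n}\Big(\frac{324e^3\,t}{c^4n}\Big)^t .
\]
Since $324e^3/c^4<1/(2\alpha)$, the $t$-th term is at most $2^{-t}\,t/(\alpha n)$. The sum is therefore at most $2/(\alpha n)=o(1)$.
\end{proof}

For Lemma~\ref{lem:boosters} we need P\'osa's classical lemma \cite{Posa}. For completeness we recall the usual proof.

\begin{lem}\label{lem:posa}
For $k\ge1$, a non-Hamiltonian $(k,2)$-expander $H$ has at least $k^2/2$ boosters.
\end{lem}

\begin{proof}
Every component has more than $k$ vertices. So if $H$ is disconnected, the pairs joining two components suffice. Assume that $H$ is connected, and let $P$ be a longest path, from $a$ to $b$.

Let $Q$ be a longest path from $a$ to $x$. Any neighbor $y$ of $x$ lies on $Q$. If $y'$ is its successor on $Q$, then the \emph{rotation} $Q-yy'+xy$ is a longest path from $a$ to $y'$. Let $X$ be the set of final vertices of $P$ and of the paths obtained from $P$ by repeated rotations. Each edge deleted by these rotations has an end in $X$.

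Let $y\in N(X)$. Take a neighbor $x\in X$ of $y$ and a rotated path $Q$ ending at $x$. The successor $y'$ of $y$ on $Q$ lies in $X$. The vertex $y$ has the same degree in $P$ and in $Q$, so either $yy'$ is an edge of $P$, or some edge of $P$ at $y$ has been deleted. In both cases $y$ is next to a vertex of $X$ on $P$. As $b\in X$ has only one neighbor on $P$, we get $|N(X)|<2|X|$, and hence $|X|>k$.

Repeating the argument with each vertex of $X$ in place of $a$, we find at least $k^2/2$ pairs $e$ that are the two ends of a longest path. For each of them, $e$ closes this path into a cycle. Either the cycle is Hamiltonian or, by connectivity, it gives a longer path. So $e$ is a non-edge of $H$ and a booster.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boosters}]
Fix a non-Hamiltonian $(\alpha n,2)$-expander $H$ with $j\le6n$ edges. It is contained in $G$ with probability $p^j$. Its boosters are non-edges of $H$, so they appear in $G$ independently of this event. By Lemma~\ref{lem:posa} and Chernoff's inequality, fewer than $\alpha^2n^2p/4$ of them appear with probability at most $e^{-\alpha^2n^2p/16}$. Summing over $H$, the failure probability is at most
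\[
e^{-\alpha^2n^2p/16}\sum_{j\le6n}\frac{(n^2p)^j}{j!}\le e^{-\alpha^2n^2p/16}\,(np)^{6n}e^n,
\]
which is $o(1)$ because $np\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:second}

We use the strategy of \cite{AlGu,KLS}. Take a random perfect matching and regard its edges as the vertices of a digraph, whose arcs are the edges of $G$ that join them. An arc is usable if it is compatible at both ends. This should hold for a proportion of at least about $(1-\mu)^2>\frac12$ of the arcs at each vertex, which is enough for a directed Hamilton cycle.

To make this precise one needs a random perfect matching that is nearly uniform on edges and has good concentration. In \cite{KLS} it comes from a nibble. We instead split the vertices into blocks and pick a matching independently in each block. This device has been used by Ehard, Glock and Joos \cite{EGJ} and, for incompatibility systems in dense graphs, by Behague, Di Braccio, Granet and Lo \cite{BDGL}.

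\subsection{Preliminaries}

In the random digraph $D(m,p)$, each ordered pair of distinct vertices from an $m$-set is an arc independently with probability $p$. Call an $m$-vertex digraph \emph{$\eta$-resilient} if each of its spanning subdigraphs with all in- and out-degrees at least $(\frac12+\eta)mp$ has a directed Hamilton cycle. The following theorem is due to Ferber, Nenadov, Noever, Peter and \v{S}kori\'c.

\begin{thm}[\cite{FNNPS}]\label{thm:resilience}
If $\eta>0$ is fixed and $p\gg\frac{\log^8m}{m}$, then $D(m,p)$ is a.a.s.\ $\eta$-resilient.
\end{thm}

\emph{Hoeffding's inequality} \cite{Hoeffding} states that a sum of $K$ independent variables with values in $[0,L]$ falls at least $t$ below its mean with probability at most $e^{-2t^2/(KL^2)}$. We also need a standard packing fact.

\begin{lem}\label{lem:packing}
Fix $0<\eta<1$, and let $h\le n$ and $hp\gg\log n$. With probability $1-o(1/n)$, the random bipartite graph with two parts of size $h$ and edge probability $p$ has at least $(1-\eta)hp$ edge-disjoint perfect matchings.
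\end{lem}

\begin{proof}
Let $r=\lceil(1-\eta)hp\rceil$. By the max-flow min-cut theorem, there is a spanning $r$-regular subgraph provided that $e(X,Y)\ge r(|X|+|Y|-h)$ for all subsets $X$ and $Y$ of the two parts. Such a subgraph splits into $r$ perfect matchings by K\"onig's theorem. Since $|X||Y|\ge h(|X|+|Y|-h)$, it suffices that $e(X,Y)\ge(1-\eta/2)p|X||Y|$ whenever $|X|+|Y|>h$.

If the smaller of these two sets has size $x$, then the larger has more than $h/2$ vertices and misses fewer than $x$ vertices of its part. So there are at most $2n^{2x}$ such pairs, and by Chernoff's inequality each fails with probability at most $e^{-\eta^2xhp/16}$. The sum over $x\ge1$ is $o(1/n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

As $(1-\mu)^2>\frac12$, we can fix $0<\eta<1$ with
\begin{equation}\label{eq:eta}
(1-\mu)\Big(1-\frac{\mu}{1-\eta}\Big)>\frac12+3\eta.
\end{equation}
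Call a graph on $[n]$ \emph{bad} if some $\mu np$-bounded system over it admits no compatible Hamilton cycle. Fix such a system for each bad graph, and give all other graphs the empty system. Let $G=G(n,p)$. For an edge $vu$ of $G$, put
\[
C(v,u)=\{w\in N(v)\setminus\{u\}: vw\text{ is compatible with }vu\},
\]
so that $|N(v)\setminus C(v,u)|\le\mu np+1$.

\medskip

\noindent\textbf{The partition.} Let $m=\lfloor n/2\rfloor$, $K=\lceil\sqrt{np}\,\rceil$ and $\ell=m/K$. Then $K\gg\log n$ and $\ell p\gg\log n$. Independently of $G$, partition the vertices uniformly at random into parts $A_1,B_1,\dots,A_K,B_K$ of fixed sizes $|A_i|=|B_i|\in\{\lfloor\ell\rfloor,\lceil\ell\rceil\}$, leaving out one vertex $z$ if $n$ is odd. We call $A_i\cup B_i$ a \emph{block}, and write $A=\bigcup A_i$ and $B=\bigcup B_i$. By Chernoff's inequality, Lemma~\ref{lem:packing} and the union bound, the following hold a.a.s.
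\begin{itemize}
\item[(a)] Every vertex has $(1+o(1))\ell p$ neighbors in every part.
\item[(b)] For all adjacent $v$ and $u$, every part contains at most $(\mu+o(1))\ell p$ vertices of $N(v)\setminus C(v,u)$.
\item[(c)] Each bipartite graph $G[A_i,B_i]$ has at least $(1-\eta)|A_i|p$ edge-disjoint perfect matchings.
\end{itemize}
For (b) we condition on $G$ and use the hypergeometric distribution. Denote the event that (a)--(c) hold by $\mathcal T$.

\medskip

\noindent\textbf{The matching.} In each $G[A_i,B_i]$ take a largest family of edge-disjoint perfect matchings, by a rule that looks only at $G[A_i,B_i]$. Pick a uniformly random member $M_i$ of this family, independently for each $i$. Let $M=\bigcup M_i$, and write $w^*$ for the partner of $w$ in $M$.

Condition on any $G$ and partition that satisfy $\mathcal T$. By (b) and (c), for every $w\in A\cup B$ and every neighbor $v$ of $w$,
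\begin{equation}\label{eq:marginal}
\BFP\big(w^*\in C(w,v)\big)\ge1-\frac{\mu}{1-\eta}-o(1).
\end{equation}
We claim that the following holds with conditional probability $1-o(1)$.
\begin{itemize}
\item[(d)] For all adjacent $v$ and $u$, each of $A$ and $B$ contains at least $(\frac12+2\eta)mp$ vertices $w$ with $w\in C(v,u)$ and $w^*\in C(w,v)$.
\end{itemize}
Indeed, fix $v$, $u$ and one of the two sides. By (a) and (b), this side contains at least $(1-\mu-o(1))mp$ vertices of $C(v,u)$. So by \eqref{eq:eta} and \eqref{eq:marginal}, the count in (d) has mean at least $(\frac12+3\eta)mp$. The $K$ blocks contribute to it independently, and by (a) each contributes at most $2\ell p$. Hoeffding's inequality bounds the failure probability by $e^{-\eta^2K/2}=o(n^{-2})$, and the union bound proves the claim.

Direct the edges of $M$ from $A$ to $B$ and call them \emph{links}. If $n$ is odd, let $a$ be the least neighbor of $z$ in $A$, and lengthen the link $aa^*$ to the path $zaa^*$. The $m$ links then partition the vertex set, and each belongs to the block of its last vertex. By \eqref{eq:eta} and \eqref{eq:marginal}, the path $zaa^*$ is compatible with conditional probability at least $\frac12$. Thus for either parity of $n$, with conditional probability at least $\frac13$, property (d) holds and every link is compatible.

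\medskip

\noindent\textbf{The digraph.} Define a digraph $D$ on the links. For links $P$ and $P'$ in different blocks, include the arc $PP'$ if the last vertex of $P$ is adjacent in $G$ to the first vertex of $P'$. Inside a block, include each arc with probability $p$, using new independent coins.

The links, and whether they can be constructed at all, depend only on the partition, the graphs $G[A_i,B_i]$, the edges between $z$ and $A$, and the choices of the $M_i$. Arcs between blocks test distinct pairs of vertices, none of which is involved in this information. Hence, given the links, $D$ is distributed as $D(m,p)$. By Theorem~\ref{thm:resilience},
\begin{equation}\label{eq:res}
\BFP(\text{the links are defined and $D$ is not $\eta$-resilient})=o(1).
\end{equation}

Call an arc $PP'$ between different blocks \emph{usable} if the corresponding edge of $G$ is compatible with the last edge of $P$ and with the first edge of $P'$. Suppose that $\mathcal T$ and (d) hold. Apply (d) to the side $A$, with $v$ the last vertex of a link $P$ and $u$ its neighbor on $P$. Every vertex $w$ so obtained gives a usable arc from $P$ to the link $ww^*$, unless $w=a$ or $w$ lies in the block of $P$. Thus at least
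\[
\Big(\frac12+2\eta\Big)mp-2\ell p-1\ge\Big(\frac12+\eta\Big)mp
\]
usable arcs leave $P$. Applying (d) to the side $B$, with $v$ the first vertex of $P$, gives the same bound for usable arcs entering $P$.

If moreover every link is compatible, then a directed Hamilton cycle of usable arcs joins the links into a compatible Hamilton cycle of $G$. When $G$ is bad there is no such cycle, so $D$ is not $\eta$-resilient. Therefore the probability in \eqref{eq:res} is at least $\frac13\BFP(G\text{ is bad and }\mathcal T\text{ holds})$. Since $\mathcal T$ holds a.a.s., we conclude that $\BFP(G\text{ is bad})=o(1)$. \qed

\section{Concluding remarks}

The range of $p$ in Theorem~\ref{thm:main} is best possible, even for incompatibility systems. When $np=(1+o(1))\log n$, there is a.a.s.\ a vertex of degree $o(np)$, and the adversary can make all of its edges pairwise incompatible.

\medskip

Apart from Theorem~\ref{thm:resilience}, Section~\ref{sec:second} uses only that $np\gg\log^2n$. Montgomery \cite{Montgomery} has extended Theorem~\ref{thm:resilience} to $p\gg\frac{\log m}{m}$, so our argument gives Theorem~\ref{thm:dense} for $p\gg\frac{\log^2n}{n}$. We do not claim this range as new, since it is noted in \cite{KLS} that the nibble proof inherits such improvements.

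\medskip

We made no attempt to optimize $\mu$ in Theorem~\ref{thm:main}. The best constant in Theorem~\ref{thm:kls} is at most $\frac12$, by an example in \cite{BoEr}. The theorem of \cite{BDGL} on almost regular graphs shows that every $\mu<\frac12$ works for fixed $p>\frac12$. To our knowledge the question remains open for sparse random graphs; see \cite{KLS,Frieze}.

\end{document}
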